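\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathcal{Q}_2}
\newcommand{\D}{\mathcal{D}_2}
\newcommand{\OO}{\mathcal{O}_2}
\newcommand{\BB}{\mathcal{B}_2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\z}{\mathbf{Z}_2}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
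\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Groups of extendable automorphisms\\ and the 2-adic ring $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the group $\Aut(\Q,\OO)$ of automorphisms of the $2$-adic ring $C^*$-algebra $\Q$ that preserve the Cuntz subalgebra $\OO$. Oyetunbi and Yang recently showed that its image in $\Out(\Q)$ is non-abelian. We identify this image, prove that it maps onto the homeomorphism group of the circle, and prove that it contains the unitary group of $\ell^2$, hence every second countable locally compact group. More precisely, a topological group acts faithfully on the inclusion $\OO\subseteq\Q$ with a fixed point on the circle if and only if it has a faithful unitary representation on a separable Hilbert space, and the action can then be chosen outer.

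The same method yields an irreducible endomorphism of $\OO$ with continuum many extensions to $\Q$, which settles the uniqueness problem for extensions in the negative. Uniqueness does hold whenever the defining unitary normalizes the diagonal. Finally, we extend the computation of the Weyl group $\mathcal W(\Q,C^*(u))$ to all exact endomorphisms of compact connected metrizable abelian groups.
\end{abstract}

\begin{keyword}
2-adic ring $C^*$-algebra \sep Cuntz algebra \sep extendable automorphism \sep outer action \sep Weyl group
\MSC[2020] 46L05 \sep 46L40 \sep 46L55
\end{keyword}

\end{frontmatter}

\section{Introduction}

The Cuntz algebras $\mathcal O_n$ \cite{Cuntz77} have a very short presentation and a very large supply of symmetries. Their endomorphisms are parametrized by their unitaries, through the formula $\lambda_w(s_i)=ws_i$, and this parametrization led Cuntz to a theory of maximal tori and Weyl groups for $\Aut(\mathcal O_n)$ \cite{Cun80}. We refer to \cite{ACR21} for a survey.

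The $2$-adic ring $C^*$-algebra $\Q$ of Larsen and Li \cite{LL12} is obtained by adjoining to $\OO$ a unitary $u$ with $us_2=s_1$ and $us_1=s_2u$. Few symmetries of $\OO$ seemed to survive this operation. Aiello, Conti, and Rossi showed that an endomorphism of $\Q$ fixing $\OO$ pointwise is the identity, and that the only extendable Bogolubov automorphisms are the products of the flip-flop and the gauge automorphisms \cite{ACR18}. They pointed out that this removes the usual way of embedding locally compact groups into the outer automorphism group. Further rigidity properties were found in \cite{ACR18b,BC}. Outer actions on $\Q$ alone can be obtained from the isomorphism $\Q\cong\Q\otimes\mathcal O_\infty$, but this gives no control over the subalgebra $\OO$.

Recently, Oyetunbi and Yang \cite{OY} constructed an extendable diagonal automorphism of $\OO$ outside the group generated by the flip-flop, the gauge automorphisms, and the inner automorphisms. They deduced that the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$ is non-abelian \cite[Theorems 1.3 and 1.4]{OY}, answering \cite[Question 9.25]{ACR21}. They also gave criteria for the uniqueness of extensions of endomorphisms, and computed the Weyl group of $(\Q,C^*(u))$.

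This paper shows that the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$ is far larger than these results suggest.

Twisting the canonical representation of $\Q$ by the gauge action gives a circle of inequivalent irreducible representations $\pi_z$, $z\in\bT$. We show that each $\phi\in\Aut(\Q,\OO)$ permutes their classes: there is a homeomorphism $h_\phi$ of $\bT$ such that $\pi_{h_\phi(z)}\circ\phi$ is equivalent to $\pi_z$. Our main result is the following.

\begin{theo}[See Theorem \ref{T:groups}]\label{T:intro1}
For a topological group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has a faithful strongly continuous unitary representation on a separable Hilbert space;
\item there is a continuous homomorphism $\beta:G\to\Aut(\Q,\OO)$ such that $\beta_g$ is outer and $h_{\beta_g}=\id$ for every $g\ne1$;
\item there is a continuous injective homomorphism $\beta:G\to\Aut(\Q,\OO)$ such that the homeomorphisms $h_{\beta_g}$ have a common fixed point.
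\end{enumerate}
In particular, the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$ contains $\UU(\ell^2)$, every second countable locally compact group, and so every countable group.
\end{theo}

The flip-flop and the gauge, inner, and diagonal automorphisms all act on the circle by rotations. In fact, every homeomorphism occurs.

\begin{theo}[See Theorem \ref{T:homeo}]
The map $\phi\mapsto h_\phi$ induces a homomorphism from the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$ onto $\Homeo(\bT)$. Every continuous action of a second countable locally compact group on $\bT$ is induced by a pointwise outer action on $\Q$ preserving $\OO$. However, the surjection $\Aut(\Q,\OO)\to\Homeo(\bT)$ does not split.
\end{theo}

We also describe the image exactly. The family $(\pi_z)$ embeds $\Q$ into the multiplier algebra of $J=C(\bT,\K(\ell^2(\bZ)))$. Let $P$ be the projection onto $\ell^2(\bZ_{\ge0})$.

\begin{theo}[See Theorem \ref{T:image}]
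An automorphism of $\Q$ has an inner perturbation preserving $\OO$ if and only if it is induced by an automorphism of $J$ that sends $P$ to $P$ or to $1-P$ modulo $J$.
\end{theo}

Next, we turn to endomorphisms. By \cite[Theorem 1.2]{OY}, $\lambda_w$ has at most one extension to $\Q$ if it maps the UHF core into itself or the diagonal $\D$ onto itself. That theorem also gives a necessary condition for uniqueness, which is vacuous when $\lambda_w(\OO)'\cap\Q=\bC1$. Whether uniqueness can fail was left open there.

\begin{theo}[See Theorems \ref{T:nonunique} and \ref{T:normalizer}]\leavevmode
\begin{enumerate}
\item There is an endomorphism $\lambda$ of $\OO$ with $\lambda(\OO)'\cap\Q=\bC1$ that has continuum many extensions to $\Q$. Such endomorphisms are dense in $\End(\OO)$.
\item If $w\in\UU(\OO)$ normalizes $\D$, then $\lambda_w$ has at most one extension to $\Q$.
\end{enumerate}
\end{theo}

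Finally, the formulas of \cite[Theorem 1.5]{OY} for the Weyl group and the topological full group are the case $X=\bT$, $\gamma(z)=z^2$ of the following result.

\begin{theo}[See Theorem \ref{T:Weyl}]
Let $\gamma$ be a surjective endomorphism with finite kernel of a non-trivial compact connected metrizable abelian group $X$, and suppose that $\Lambda=\bigcup_n\ker\gamma^n$ is dense. Then the Deaconu--Renault groupoid $\Gamma=\Gamma(X,\gamma)$ satisfies
\[
\mathcal W(C^*_r(\Gamma),C(X))\cong(\Lambda\oplus\Fix\gamma)\rtimes\Aut(X,\gamma),
\qquad [[\Gamma]]\cong\Lambda .
\]
\end{theo}

We prove Theorem \ref{T:intro1} by building a copy of the inclusion $\OO\subseteq\Q$ on which the given group visibly acts. The copy comes from Kumjian's construction of Kirchberg algebras \cite{Kum04}, equivariant forms of which appear in \cite{Mey21,OS21}. The point is that this construction also carries along the projection $P$. To identify the copy with $\OO\subseteq\Q$, we combine the Kirchberg--Phillips theory in Gabe's form \cite{Gabe} with an intertwining argument modelled on that of Kishimoto, Ozawa, and Sakai \cite{KOS03}. The idea of treating a subalgebra such as $\OO$ as the kernel of a derivation is due to Putnam \cite{Put21}.

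\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{S:Pre} fixes notation and states the main results that we quote. In Section \ref{S:fund} we realize $\OO$ as a commutant and construct the action on the circle. Section \ref{S:char} describes the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$ and gives a criterion for recognizing the inclusion $\OO\subseteq\Q$. We apply this criterion to group actions in Section \ref{S:groups} and to extensions of endomorphisms in Section \ref{S:unique}. Section \ref{S:Weyl}, on Weyl groups, is independent of the rest.

\section{Preliminaries}\label{S:Pre}

In this section, we collect the facts on $\Q$ and on Kirchberg algebras that are used later. For the former, see \cite{ACR18,ACR21,LL12}.

\begin{defn}
The \emph{2-adic ring $C^*$-algebra} $\Q$ is the universal $C^*$-algebra on isometries $s_1,s_2$ and a unitary $u$ subject to
\[
s_1s_1^*+s_2s_2^*=1,\qquad us_2=s_1,\qquad us_1=s_2u .
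\]
We write $\OO=C^*(s_1,s_2)\subseteq\Q$.
\end{defn}

The algebra $\Q$ is a UCT Kirchberg algebra with $K_0(\Q)\cong K_1(\Q)\cong\bZ$, and the monomials $u^is_2^ks_2^{*l}u^j$ span a dense subspace. The diagonal $\D\subseteq\OO$ is identified with $C(\z)$, where $\z$ is the ring of $2$-adic integers, so that $u^js_2^ns_2^{*n}u^{-j}$ is the indicator function of $j+2^n\z$. There is a faithful conditional expectation from $\Q$ onto $\D$. The gauge action is given by $\alpha_t(s_i)=ts_i$ and $\alpha_t(u)=u$, and its fixed-point algebra is $\BB=C^*(\D,u)\cong C(\z)\rtimes\bZ$. The flip-flop $\sigma$ exchanges $s_1$ and $s_2$ and sends $u$ to $u^*$.

The canonical representation $\pi$ acts on $H=\ell^2(\bZ)$ by
\[
\pi(u)e_n=e_{n+1},\qquad \pi(s_1)e_n=e_{2n+1},\qquad \pi(s_2)e_n=e_{2n}.
\]
We put $\pi_z=\pi\circ\alpha_z$ and write $e_{ij}$ for the matrix units of $\K(H)$.

Endomorphisms are unital, $\Aut(A,B)=\{\phi\in\Aut(A):\phi(B)=B\}$, and spaces of homomorphisms carry the point-norm topology. Paths in $C^*$-algebras are norm continuous.

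We use two forms of the classification theorem of Kirchberg and Phillips. The first is \cite[Theorem D]{Gabe}. The second follows from \cite[Theorem B]{Gabe} and the UCT, since the $K$-groups of the domain are free.

\begin{theo}\label{T:KP}\leavevmode
\begin{enumerate}
\item Every isomorphism between the $K$-groups of two unital UCT Kirchberg algebras that preserves the class of the unit is induced by an isomorphism of the algebras.
\item Let $A$ be $\Q$ or $\OO$, let $B$ be any unital $C^*$-algebra, and let $\phi,\psi:A\to B$ be unital homomorphisms that agree on $K$-theory. Then there is a path $(V_t)_{t\ge0}$ in $\UU(B)$ with $V_t\phi(x)V_t^*\to\psi(x)$ for all $x\in A$.
\end{enumerate}
\end{theo}

Let $\rho$ be a unital representation of a unital $C^*$-algebra $C$ on a Hilbert space $L$. The Toeplitz--Pimsner algebra $\mathcal T(C,\rho)$ of the bimodule $L\otimes C$ is the universal $C^*$-algebra generated by a unital copy of $C$ and elements $t_\xi$, depending linearly on $\xi\in L$, such that
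\begin{equation}\label{E:toeplitz}
t_\xi^*t_\eta=\langle\xi,\eta\rangle1,\qquad c\,t_\xi=t_{\rho(c)\xi}\qquad(c\in C)
\end{equation}
\cite{Pim97}. It is the closed span of the words
\begin{equation}\label{E:words}
t_{\xi_1}\cdots t_{\xi_k}\,c\;t_{\eta_l}^*\cdots t_{\eta_1}^*\qquad(k,l\ge0,\ c\in C).
\end{equation}

\begin{theo}[{\cite[Theorem 3.1]{Kum04} and \cite{Pim97}}]\label{T:Kumjian}
Let $C$ be a separable unital nuclear $C^*$-algebra satisfying the UCT. Let $\rho$ be a faithful unital representation of $C$ on a separable Hilbert space $L$ with $\rho(C)\cap\K(L)=0$. Then $\mathcal T(C,\rho)$ is a unital UCT Kirchberg algebra, and the inclusion of $C$ is a $KK$-equivalence.
\end{theo}

\section{Some fundamentals on $\Aut(\Q,\OO)$}\label{S:fund}

In this section, we describe $\OO$ as the commutant in $\Q$ of one projection. We then show that the inclusion remembers this description.

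\subsection{$\OO$ as a commutant}

Let $J=C(\bT,\K(H))$, and let $M\subseteq J^{**}$ be its multiplier algebra. Thus $M$ consists of the bounded $*$-strongly continuous functions $\bT\to\mathcal B(H)$, and its centre is $C(\bT)$. We write $z$ also for the coordinate function, and regard $\Q$ as a subalgebra of $M$ by setting $x(z)=\pi_z(x)$. Let $P\in M$ be the constant projection onto $\overline{\operatorname{span}}\{e_n:n\ge0\}$, and put $P^\perp=1-P$. Define a unital $C^*$-algebra and a family of seminorms on it by
\[
M_P=\{x\in M:[P,x]\in J\},\qquad N_z(x)=\|[P,x(z)]\|\quad(z\in\bT).
\]
The isometries $s_1,s_2$ commute with $P$, whereas
\begin{equation}\label{E:comm}
[P,u]=e_{0,-1},\qquad N_z\big((s_2-\zeta)u\big)=|z-\zeta|\quad(\zeta\in\bT).
\end{equation}
So $\Q\subseteq M_P$, and the seminorms $N_z$ are pairwise distinct on $\Q$.

\begin{prop}\label{P:commutant}\leavevmode
\begin{enumerate}
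\item $J$ is the closed span of $\Q e_{00}\Q$.
\item $\Q$ is weak$^*$ dense in $J^{**}$, and the weak$^*$ closure of $\OO$ is $PJ^{**}P\oplus P^\perp J^{**}P^\perp$.
\item $\OO=\{x\in\Q:[P,x]=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This follows from $u^is_2^ke_{00}s_2^{*l}u^{-j}=z^{k-l}e_{ij}$.

(ii) We have $s_2^ns_2^{*n}\to e_{00}$ and $s_1^ns_1^{*n}\to e_{-1,-1}$ strictly. With (i), this gives the first assertion. Moreover, $s_2e_{00}=ze_{00}$ and $s_1e_{-1,-1}=ze_{-1,-1}$, and the words in $\pi(s_1),\pi(s_2)$ carry $e_0$ to every $e_n$ with $n\ge0$, and $e_{-1}$ to every $e_n$ with $n<0$. Hence the closure of $\OO$ contains $PJP$ and $P^\perp JP^\perp$. Since it commutes with $P$, the second assertion follows.

(iii) Denote the right-hand side by $B$, so that $\OO\subseteq B$. Since $\alpha_t(x)(z)=x(tz)$, the algebra $B$ is gauge invariant, and so it is the closed span of its homogeneous elements. If $x\in B$ has degree $n\ge0$, then $x=(xs_2^{*n})s_2^n$ with $xs_2^{*n}\in B\cap\BB$. It therefore suffices to show that $B\cap\BB\subseteq\OO$.

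Let $x\in B\cap\BB$ have Fourier series $\sum_ku^kf_k$, with $f_k\in C(\z)$. The $(m+k,m)$ entry of $\pi(x)$ is $f_k(m)$, so each term $u^kf_k$ commutes with $P$. By Fej\'er's theorem, and by taking adjoints, we may assume that $x=u^kf$, where $k>0$ and $f$ vanishes at $-k,\dots,-1$. Such an $f$ is a uniform limit of linear combinations of indicators of cosets $j+2^n\z$ that avoid these points, where $2^n>k$ and $0\le j<2^n$. For such a coset $j+k<2^n$, and
\[
u^k1_{j+2^n\z}=(u^{j+k}s_2^n)(u^js_2^n)^*.
\]
This lies in $\OO$, because $u^is_2^n$ is a word in $s_1,s_2$ for $0\le i<2^n$.
\end{proof}

\begin{rmk}
The whole circle is needed in (iii). By \eqref{E:comm}, the $C^*$-algebra $\{x\in\Q:N_1(x)=0\}$ contains $\OO$ and $(s_2-1)u\notin\OO$, but not $u$. So the maximality of $\OO$ in $\Q$ asserted in \cite[Theorem 3.7]{OY26} does not hold as stated, and we make no use of it. The theorems of \cite{OY} quoted in the introduction do not depend on it either.
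\end{rmk}

\subsection{The action on the circle}

An automorphism of $J$ extends canonically to $M$ and to $J^{**}$, and we keep the same symbol for the extensions. The first step of the next proof is the Wold decomposition argument of \cite[Section 4]{LL12}.

\begin{theo}\label{T:rigid}
For every $\phi\in\Aut(\Q,\OO)$ there is a unique $\bar\phi\in\Aut(J)$ that restricts to $\phi$ on $\Q$. It satisfies $\bar\phi(P)\in\{P,P^\perp\}$, and $\phi\mapsto\bar\phi$ is a continuous homomorphism.
\end{theo}

\begin{proof}
By Proposition \ref{P:commutant}(ii), there is a central projection $c\in\Q^{**}$ such that the inclusion $\Q\subseteq J^{**}$ induces an isomorphism $c\Q^{**}\cong J^{**}$. We claim that $c$ is the smallest central projection satisfying
\begin{equation}\label{E:c}
(1-c)\Q^{**}=(1-c)\OO^{**}.
\end{equation}

Let $\Q^{**}$ act on the universal Hilbert space $\mathcal H$, and let $e$ be the strong limit of $s_2^ns_2^{*n}$. Then $s_2$ restricts to a unitary $v$ on $e\mathcal H$, and the subspaces $u^ne\mathcal H$ $(n\in\bZ)$ are mutually orthogonal. For $\xi\in e\mathcal H$,
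\[
s_2u^n\xi=u^{2n}v\xi,\qquad s_2^*u^{2n}\xi=u^nv^*\xi,\qquad s_2^*u^{2n+1}\xi=0 .
\]
So $\bigoplus_nu^ne\mathcal H\cong e\mathcal H\otimes H$ reduces $\Q$, and on it $s_2=v\otimes\pi(s_2)$ and $u=1\otimes\pi(u)$. This representation of $\Q$ comes from the representation $f\otimes k\mapsto f(v)\otimes k$ of $J=C(\bT)\otimes\K(H)$. Hence $e\le c$. Iterating $u=s_1s_2^*+s_2us_1^*$ gives
\[
u=\sum_{k<n}s_2^ks_1s_2^*s_1^{*k}+s_2^nus_1^{*n}.
\]
As $s_1^ns_1^{*n}\to u^*eu\le c$, the last term tends strongly to $0$ on $(1-c)\mathcal H$. This proves \eqref{E:c}. If a central projection $c'$ also satisfies \eqref{E:c}, then $r=c(1-c')$ is a central projection of $J^{**}$ such that $ru$ commutes with $P$. Thus $re_{0,-1}=0$. Since $e_{0,-1}$ generates $J$ as an ideal, $r=0$. The claim follows.

By the claim, $\phi^{**}(c)=c$. So $\phi$ extends to an automorphism $\bar\phi$ of $J^{**}$, which preserves the weak$^*$ closure of $\OO$. Hence $\bar\phi(P)$ is central in that closure, that is, $\bar\phi(P)=r_1P+r_2P^\perp$ for central projections $r_1,r_2\in J^{**}$. Both $\bar\phi(P)$ and its complement have central support $1$, which forces $r_2=1-r_1$. Therefore
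\[
\bar\phi(2P-1)=\varepsilon\,(2P-1)
\]
for a central self-adjoint unitary $\varepsilon\in J^{**}$. From $e_{00}=[P,u][P,u]^*$ and $\varepsilon^2=1$ we obtain
\begin{equation}\label{E:barphi}
\bar\phi(xe_{00}y)=\phi(x)\,[P,\phi(u)]\,[P,\phi(u)]^*\,\phi(y)\in J\qquad(x,y\in\Q).
\end{equation}
By Proposition \ref{P:commutant}(i), $\bar\phi(J)\subseteq J$, and the same holds for $\phi^{-1}$. Thus $\bar\phi(J)=J$ and $\bar\phi(M)=M$. It follows that $\varepsilon$ lies in the centre $C(\bT)$ of $M$, so $\varepsilon=\pm1$.

Uniqueness follows from the weak$^*$ density of $\Q$, and it implies that $\phi\mapsto\bar\phi$ is a homomorphism. Continuity follows from \eqref{E:barphi}.
\end{proof}

Define $h_\phi\in\Homeo(\bT)$ by $\bar\phi(f)=f\circ h_\phi^{-1}$ for $f\in C(\bT)$. Then $\phi\mapsto h_\phi$ is a homomorphism, and it is trivial on the elements of $\Aut(\Q,\OO)$ that are inner in $\Q$. It is continuous, because $\bar\phi(fe_{00})=(f\circ h_\phi^{-1})\bar\phi(e_{00})$ and $\bar\phi(e_{00})$ has norm one in every fibre.

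The automorphism $\bar\phi$ induces an isomorphism from the fibre of $J$ at $z$ onto the fibre at $h_\phi(z)$. So $\pi_{h_\phi(z)}\circ\phi$ is equivalent to $\pi_z$, and
\begin{equation}\label{E:h}
N_{h_\phi(z)}(\phi(x))=N_z(x)\qquad(x\in\Q,\ z\in\bT).
\end{equation}
By \eqref{E:comm}, this identity determines $h_\phi$.

\section{A characterization of the inclusion $\OO\subseteq\Q$}\label{S:char}

In this section, we show that unitaries of $\Q$ can move $P$ as freely as unitaries of $M_P$ can. This first gives a description of the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$, and then a way to recognize the inclusion.

\subsection{Lifting unitaries}

Call a unital $C^*$-subalgebra $A\subseteq M_P$ \emph{weakly dense} if it is weak$^*$ dense in $J^{**}$, and fix such an $A$ in this subsection. Let $\mathcal S$ be the set of bounded sequences $(a_n)$ in $A$ such that $(a_n)$ converges strictly in $M$ and $([P,a_n])$ converges in norm. The latter limit lies in $J$. So the Leibniz rule shows that $\mathcal S$ is a $C^*$-subalgebra of $\ell^\infty(A)$. It contains $A$ as the constant sequences, and the strict limit is a homomorphism $q:\mathcal S\to M_P$.

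If $y=(y_n)\in\mathcal S$ is unitary and $R\in P+J$ is a projection, then
\begin{equation}\label{E:conv}
y_nRy_n^*=R+[y_n,R]y_n^*\longrightarrow q(y)Rq(y)^*\quad\text{in norm}.
\end{equation}

\begin{lem}\label{L:onto}
The homomorphism $q:\mathcal S\to M_P$ is surjective.
\end{lem}

\begin{proof}
Let $x\in M_P$, and let $k\in J$ be strictly positive. By Kaplansky's theorem, some bounded net $(a_i)$ in $A$ converges weak$^*$ to $x$. The triples
\[
\big((a_i-x)k,\ k(a_i-x),\ [P,a_i-x]\big)
\]
lie in $J^3$ and tend weakly to $0$. By Mazur's theorem, they tend to $0$ in norm along a sequence of convex combinations of the $a_i$. This sequence is a lift of $x$.
\end{proof}

\begin{lem}\label{L:local}
Let $R,R'\in P+J$ be projections with $\|R-R'\|\le\delta\le1/2$. Then there is $v\in\UU(A)$ with $vRv^*=R'$ and $\|v-1\|\le4\delta$.
\end{lem}

\begin{proof}
The unitary $(2R'-1)(2R-1)\in1+J$ is within $2\delta$ of $1$. So it equals $e^{2ib}$ for a self-adjoint $b\in J$ with $\|b\|\le\arcsin\delta\le2\delta$. Conjugation by $2R-1$ inverts this unitary, so $b$ anticommutes with $2R-1$, and $e^{ib}Re^{-ib}=R'$. Lift $b$ to a self-adjoint element of $\mathcal S$ of the same norm. By \eqref{E:conv}, one of its terms $a$ satisfies $\|a\|\le2\delta$ and $\|e^{ia}Re^{-ia}-R'\|\le\delta/2$.

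Now repeat with $e^{ia}Re^{-ia}\in P+J$ and $\delta/2$ in place of $R$ and $\delta$, and so on. The products of the resulting unitaries converge in norm to the required $v$.
\end{proof}

The next lemma uses Voiculescu's device of running a homotopy along a quasicentral approximate unit \cite{Voi91}; see also Shulman's homotopy lifting theorems \cite{Shu25}.

\begin{lem}\label{L:path}
Let $(V_t)_{t\in[0,1]}$ be a path in $\UU(M_P)$ with $V_0=1$. Let $F\subseteq A$ be finite, and suppose that $\|[V_t,a]\|<\delta$ for all $t$ and all $a\in F$. Then there is $v\in\UU(A)$ such that
\[
vPv^*=V_1PV_1^*\qquad\text{and}\qquad\|[v,a]\|<\delta\quad(a\in F).
\]
\end{lem}

\begin{proof}
Choose $\delta'<\delta$ with $\max_t\|[V_t,a]\|<\delta'$ for $a\in F$. By Lemma \ref{L:onto}, the path lifts to a unitary $Y\in C([0,1],\mathcal S)$ with $Y(0)=1$. Let $(k_i)$ be an approximate unit of $I=\ker q$ that is quasicentral in $\mathcal S$. Let $\mathcal S_\infty$ be the algebra of bounded nets in $\mathcal S$ with the same index set, modulo the null nets. The positive contraction $b=(1-k_i)\in\mathcal S_\infty$ commutes with $\mathcal S$ and annihilates $I$. Hence there is a unital homomorphism
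\[
\Psi:C([0,1],\mathcal S)\to\mathcal S_\infty,\qquad \Psi(f\otimes x)=f(b)x,
\]
and it vanishes on $C_0((0,1],I)$. Consequently, $\|\Psi(Z)\|\le\max_t\|q(Z(t))\|$ whenever $Z(0)=0$. Taking $Z=[Y,a]$ gives $\|[\Psi(Y),a]\|<\delta'$ for $a\in F$. Also, applying $q$ termwise sends $b$ to $1$, and so sends $\Psi(Y)$ to $V_1$.

Represent $\Psi(Y)$ by a net of unitaries. For any $\eta>0$, one of its terms is a unitary $y=(y_n)\in\mathcal S$ with $\|q(y)-V_1\|<\eta$ and $\|[y,a]\|<\delta'$ for $a\in F$. By \eqref{E:conv}, $\|y_nPy_n^*-V_1PV_1^*\|<2\eta$ for some $n$. For small $\eta$, Lemma \ref{L:local} gives $v'\in\UU(A)$ with $\|v'-1\|\le8\eta$ such that $v=v'y_n$ has both required properties.
\end{proof}

\subsection{The image of $\Aut(\Q,\OO)$ in $\Out(\Q)$}

\begin{lem}\label{L:trans}
Every projection $R\in P+J$ equals $vPv^*$ for some $v\in\UU(\Q)$.
\end{lem}

\begin{proof}
By Lemma \ref{L:local}, it suffices to join $R$ to some $u^kPu^{-k}$ by a path of projections in $P+J$. Let $p_n=\sum_{-n\le j<n}e_{jj}$. Then $P+p_n(R-P)p_n\to R$. By functional calculus, for large $n$ we can join $R$ to $R'+(1-p_n)P$, where $R'$ is a projection in $p_nJp_n=C(\bT,M_{2n}(\bC))$. Let $r$ be the rank of $R'$. Complex Grassmannians are connected and simply connected, so $R'$ is homotopic to $\sum_{n-r\le j<n}e_{jj}$. Thus we may take $k=n-r$.
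\end{proof}

\begin{theo}\label{T:image}
The class of $\phi\in\Aut(\Q)$ lies in the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$ if and only if there is $\Phi\in\Aut(J)$ such that $\Phi|_{\Q}=\phi$ and either $\Phi(P)-P\in J$ or $\Phi(P)-P^\perp\in J$.
\end{theo}

\begin{proof}
If $\phi=\Ad v\circ\psi$ with $v\in\UU(\Q)$ and $\psi\in\Aut(\Q,\OO)$, take $\Phi=\Ad v\circ\bar\psi$ and use Theorem \ref{T:rigid}. Conversely, given $\Phi$, Lemma \ref{L:trans} provides $v\in\UU(\Q)$ with $v\Phi(P)v^*\in\{P,P^\perp\}$. Then $\Ad v\circ\phi$ maps the commutant of $P$ in $\Q$ onto itself. That commutant is $\OO$ by Proposition \ref{P:commutant}(iii).
\end{proof}

\subsection{Recognizing the inclusion}

The following is an excision statement in the spirit of \cite{Put21}. We prove it directly.

\begin{prop}\label{P:K}
The Toeplitz map $\tau:M_P\to PMP/PJP$, $x\mapsto PxP+PJP$, and the inclusion $\Q\subseteq M_P$ both induce isomorphisms on $K$-theory.
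\end{prop}

\begin{proof}
Since $J$ is stable, $K_*(M)=0$ \cite[Section 12.2]{Bla98}, and both $PMP$ and $P^\perp MP^\perp$ are isomorphic to $M$. The map $\tau$ is a surjective homomorphism. Its kernel $P^\perp MP^\perp+J$ contains $P^\perp MP^\perp$ as a full corner, so it has trivial $K$-theory. Thus $\tau_*$ is an isomorphism. Composing with the boundary map gives $K_i(M_P)\cong K_{1-i}(PJP)\cong\bZ$ for $i=0,1$.

As $K_i(\Q)\cong\bZ$, it remains to show that $K_i(\Q)\to K_i(M_P)$ is onto. For $i=1$, this holds because $PuP$ is the unilateral shift, whose index generates $K_0(PJP)$.

For $i=0$, we use Bott periodicity. Every class in $K_0(M_P)$ is represented by a loop $(V_t)_{t\in[0,1]}$ in $\UU(M_P)$ based at $1$; no matrices are needed, as $M_P$ contains $\OO$ unitally. Subdivide $[0,1]$ finely, apply Lemma \ref{L:local} to the consecutive projections $V_tPV_t^*$, and join the successive products of the resulting unitaries by short arcs. This gives a path $(v_t)$ in $\UU(\Q)$ with
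\[
v_0=1,\qquad v_1Pv_1^*=P,\qquad\|v_tPv_t^*-V_tPV_t^*\|<1 .
\]
By Proposition \ref{P:commutant}(iii), $v_1$ lies in $\UU(\OO)$, which is path connected \cite{Cun81}. Multiplying $v_t$ on the right by a path in $\UU(\OO)$, we may assume that $v_1=1$. The loop $X_t=v_t^*V_t$ satisfies $\|[P,X_t]\|<1$. So it is linearly homotopic, through loops of invertibles, to $PX_tP+P^\perp X_tP^\perp$. Its class therefore comes from $K_0(PMP\oplus P^\perp MP^\perp)=0$. Hence $(V_t)$ and $(v_t)$ have the same class.
\end{proof}

\begin{theo}\label{T:recog}
Let $A\subseteq M_P$ be a weakly dense unital UCT Kirchberg algebra whose inclusion induces an isomorphism on $K$-theory. Then there is an isomorphism $\theta:\Q\to A$ such that
\[
N_z(\theta(x))=N_z(x)\qquad(x\in\Q,\ z\in\bT).
\]
In particular, $\theta(\OO)=\{a\in A:[P,a]=0\}$.
\end{theo}

\begin{proof}
Let $\rho,\rho':\Q\to M_P$ be unital embeddings with weakly dense ranges, and let $F\subseteq\Q$ be finite. Write $\rho\to_{F,\delta}\rho'$ if there is a path $(V_t)_{t\ge0}$ in $\UU(M_P)$ such that
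\[
V_0=1,\qquad\Ad V_t\circ\rho\to\rho',\qquad\sup_t\|[V_t,\rho(x)]\|<\delta\quad(x\in F).
\]
This implies that $\|\rho(x)-\rho'(x)\|<\delta$ for $x\in F$.

\smallskip
\textsf{Claim.} \emph{Suppose that $\rho\to_{F,\delta}\rho'$. For every finite $F'\subseteq\Q$ and $\delta'>0$, there are $v\in\UU(\Q)$ and an embedding $\rho''$ with weakly dense range such that $\rho'\to_{F',\delta'}\rho''$, $\|[v,x]\|<\delta$ for $x\in F$, and $N_z\circ\rho''=N_z\circ\rho\circ\Ad v$ for all $z$.}

\smallskip
Choose $T$ such that $\|V_t\rho(x)V_t^*-\rho'(x)\|<\delta'/3$ for $t\ge T$ and $x\in F'$. Put $\rho''=\Ad V_T\circ\rho$. The path $Y_t=V_TV_{T+t}^*$ starts at $1$ and satisfies $\Ad Y_t\circ\rho'\to\rho''$. For $x\in F'$,
\[
\|[Y_t,\rho'(x)]\|=\|V_{T+t}^*\rho'(x)V_{T+t}-V_T^*\rho'(x)V_T\|\le2\delta'/3 .
\]
So $\rho'\to_{F',\delta'}\rho''$. Now apply Lemma \ref{L:path} to the algebra $\rho(\Q)$ and the path $(V_t^*)_{t\le T}$. We get $v\in\UU(\Q)$ with $\rho(v)^*P\rho(v)=V_T^*PV_T$ and $\|[v,x]\|<\delta$ on $F$. The unitary $W=V_T\rho(v)^*$ commutes with $P$, so $\Ad W$ preserves every $N_z$. Since $\rho''=\Ad W\circ\rho\circ\Ad v$, the claim is proved.

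\smallskip
By Proposition \ref{P:K} and Theorem \ref{T:KP}(i), there is an isomorphism $\psi:\Q\to A$ which, as a map into $M_P$, agrees on $K$-theory with the inclusion of $\Q$. By Theorem \ref{T:KP}(ii), there is a path $(V_t)$ in $\UU(M_P)$ with $V_txV_t^*\to\psi(x)$ for $x\in\Q$. Put $\rho_0=\Ad V_0|_{\Q}$, $\rho_1=\psi$ and $F_0=\emptyset$, so that $\rho_0\to_{F_0,1}\rho_1$. By Lemma \ref{L:trans}, $V_0=Ww$ with $w\in\UU(\Q)$ and $[P,W]=0$. Put $\theta_0=\Ad w$ and $\theta_1=\id$. For $n=0,1$ and all $z$, we then have
\begin{equation}\label{E:induct}
N_z\circ\rho_n=
\begin{cases}
N_z\circ\theta_n&\text{if $n$ is even},\\
N_z\circ\psi\circ\theta_n&\text{if $n$ is odd}.
\end{cases}
\end{equation}

Let $(x_i)_{i\ge1}$ be dense in $\Q$. Suppose that $\rho_n\to_{F_n,2^{-n}}\rho_{n+1}$ and that $\theta_n,\theta_{n+1}$ have been defined. Put
\[
F_{n+1}=\{x_i,\ \theta_{n+1}^{-1}(x_i):i\le n+1\}.
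\]
The claim gives $\rho_{n+2}$ and $v_n\in\UU(\Q)$ such that $\rho_{n+1}\to_{F_{n+1},2^{-n-1}}\rho_{n+2}$, $\|[v_n,x]\|<2^{-n}$ on $F_n$, and \eqref{E:induct} holds for $\theta_{n+2}=\theta_n\circ\Ad v_n$. For $i\le n$,
\[
\|\theta_{n+2}^{\pm1}(x_i)-\theta_n^{\pm1}(x_i)\|<2^{-n},\qquad\|\rho_{n+1}(x_i)-\rho_n(x_i)\|<2^{-n}.
\]
Hence $(\theta_{2n})$ and $(\theta_{2n+1})$ converge to automorphisms $\theta'$ and $\theta''$ of $\Q$, and \eqref{E:induct} gives $N_z\circ\theta'=N_z\circ\psi\circ\theta''$. Take $\theta=\psi\circ\theta''\circ(\theta')^{-1}$. The last assertion follows from Proposition \ref{P:commutant}(iii).
\end{proof}

\section{Groups of extendable automorphisms}\label{S:groups}

In this section, we construct copies of the inclusion $\OO\subseteq\Q$ with prescribed symmetries, and prove the main theorem.

\subsection{A Fock space model}

Let $C$, $\rho$ and $L$ be as in Theorem \ref{T:Kumjian}. Let $\mathcal F=\bigoplus_{n\ge0}L^{\otimes n}$ be the full Fock space, $p$ the projection onto the vacuum, and $\ell_\xi$ the left creation operators. Let $\hat\rho(c)$ be zero on the vacuum and act as $\rho(c)$ on the first tensor factor of $L^{\otimes n}$ for $n\ge1$.

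Define $\widetilde J$, $\widetilde M_P$ and $\widetilde N_z$ as in Section \ref{S:fund}, with $(\mathcal F\otimes H,1\otimes P)$ in place of $(H,P)$. The two pairs are unitarily equivalent, so Theorem \ref{T:recog} applies to subalgebras of $\widetilde M_P$.

\begin{prop}\label{P:model}
Let $\kappa:C\to M_P$ be a unital homomorphism that has weakly dense range and induces an isomorphism on $K$-theory. Then
\[
c\mapsto p\otimes\kappa(c)+\hat\rho(c)\otimes1,\qquad t_\xi\mapsto\ell_\xi\otimes1
\]
defines a unital embedding of $A=\mathcal T(C,\rho)$ into $\widetilde M_P$, and there is an isomorphism $\theta:\Q\to A$ with $\widetilde N_z\circ\theta=N_z$ for all $z$. In particular, $\theta(\OO)$ is the commutant of $1\otimes P$ in $A$.
\end{prop}

\begin{proof}
The relations \eqref{E:toeplitz} hold, and $A$ is simple, so the formulas define an embedding. It takes values in $\widetilde M_P$, because $t_\xi$ commutes with $1\otimes P$ and
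\begin{equation}\label{E:modelcomm}
[1\otimes P,c]=p\otimes[P,\kappa(c)]\in\widetilde J\qquad(c\in C).
\end{equation}

If $(\xi_i)$ is an orthonormal basis of $L$, then $1-\sum_{i\le n}t_{\xi_i}t_{\xi_i}^*\to p\otimes1$ strictly. So the weak$^*$ closure of $A$ contains $p\otimes\kappa(C)$, and hence $p\otimes J$. Multiplying by creation and annihilation operators, we see that it contains $\widetilde J$. Thus $A$ is weakly dense.

On $C$, the embedding is the sum of two orthogonal homomorphisms. The second factors through the commutant of $1\otimes P$ in $\widetilde M_P$, which is isomorphic to $M\oplus M$ and has trivial $K$-theory. The first is $\kappa$ followed by the isomorphism $x\mapsto p\otimes x$ of $M_P$ onto the corner of $\widetilde M_P$ at $p\otimes1$. This corner is full, since $p\otimes1$ is the range projection of a constant isometry commuting with $1\otimes P$. Therefore $K_*(C)\to K_*(\widetilde M_P)$ is an isomorphism. By Theorem \ref{T:Kumjian}, so is $K_*(A)\to K_*(\widetilde M_P)$. Now apply Theorem \ref{T:recog}.
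\end{proof}

To move the circle, we need a choice of $C$ that is invariant under all homeomorphisms of $\bT$.

\begin{lem}\label{L:A0}
There is a unital UCT Kirchberg algebra $A_0\subseteq\mathcal B(H)$ such that $C(\bT,A_0)$ is a weakly dense subalgebra of $M_P$ whose inclusion induces an isomorphism on $K$-theory.
\end{lem}

\begin{proof}
Let $A_0$ be a unital UCT Kirchberg algebra with $K_0(A_0)=0$ and $K_1(A_0)\cong\bZ$ \cite[Section 4.3]{Ror02}. By the UCT, $A_0$ has an odd Fredholm module whose index map $K_1(A_0)\to\bZ$ is bijective. This is a unital representation on a separable Hilbert space, together with a projection commuting with it modulo the compacts. The representation is faithful and contains no non-zero compact operator. By Voiculescu's theorem \cite{Voi76}, it therefore has a compact perturbation that is an irreducible representation, and we replace it by that one. The projection and its complement have infinite rank, since the index map is non-zero. So we may assume that the Hilbert space is $H$ and the projection is $P$.

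Then $C(\bT,A_0)\subseteq M_P$. This subalgebra contains $C(\bT)$, and every $e_{ij}$ is a bounded $*$-strong limit of elements of $A_0$. So it is weakly dense. The index map of the extension
\[
0\to\K(PH)\to PA_0P+\K(PH)\to A_0\to0
\]
is bijective and $K_0(A_0)=0$, so the middle algebra has trivial $K$-theory. This remains true after tensoring with $C(\bT)$. Hence the boundary maps $K_i(C(\bT,A_0))\to K_{1-i}(PJP)$ are isomorphisms. By naturality, they factor through the isomorphisms $K_i(M_P)\to K_{1-i}(PJP)$ in the proof of Proposition \ref{P:K}.
\end{proof}

\begin{theo}\label{T:lift}
Let a topological group $G$ act continuously on $\bT$. Suppose that there are a faithful strongly continuous unitary representation $U$ of $G$ and a faithful unital representation $m$ of $C(\bT)$, on the same separable Hilbert space $L_0$, such that
\[
U_gm(f)U_g^*=m(f\circ g^{-1})\qquad(g\in G,\ f\in C(\bT)).
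\]
Then there is a continuous homomorphism $\beta:G\to\Aut(\Q,\OO)$ such that $h_{\beta_g}(z)=gz$ for all $g$ and $z$, and $\beta_g$ is outer for every $g\ne1$.
\end{theo}

\begin{proof}
Let $C=C(\bT)\otimes A_0$ be as in Lemma \ref{L:A0}, and let $\kappa$ be its inclusion into $M_P$. On $L=L_0\otimes H\otimes\ell^2$, put $\rho(f\otimes a)=m(f)\otimes a\otimes1$, and write $U_g$ for $U_g\otimes1\otimes1$. Then $\rho$ is faithful, and its range contains no non-zero compact operator. Let $A$ and $\theta$ be given by Proposition \ref{P:model}.

Put $\widehat U_g=\big(\bigoplus_nU_g^{\otimes n}\big)\otimes1$ on $\mathcal F\otimes H$, and let $G$ act on $\widetilde M_P$ by
\[
\omega_g(x)(z)=\widehat U_g\,x(g^{-1}z)\,\widehat U_g^* .
\]
Since $\widehat U_g$ commutes with $1\otimes P$, we have $\widetilde N_{gz}\circ\omega_g=\widetilde N_z$. On the generators of $A$, covariance gives
\[
\omega_g(f\otimes a)=(f\circ g^{-1})\otimes a,\qquad\omega_g(t_\xi)=t_{U_g\xi}.
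\]
So $\omega$ restricts to a continuous action on $A$. Put $\beta_g=\theta^{-1}\circ\omega_g\circ\theta$. Then $N_{gz}\circ\beta_g=N_z$ for all $z$. By Proposition \ref{P:commutant}(iii), $\beta_g(\OO)=\OO$, and by \eqref{E:h}, $h_{\beta_g}(z)=gz$.

Suppose that $\omega_g=\Ad v$ on $A$ for some $v\in\UU(A)$. Let $(\eta_n)$ be an orthonormal sequence in $L$, and put $\zeta_n=U_g\eta_n$. From $vt_{\eta_n}=t_{\zeta_n}v$ we get
\[
v=t_{\zeta_n}^*\,v\,t_{\eta_n}\qquad\text{for all }n .
\]
If $x$ is a word \eqref{E:words}, then $t_{\zeta_n}^*xt_{\eta_n}$ is a scalar when $k=l=0$, and tends to $0$ in norm otherwise. So $\operatorname{dist}(t_{\zeta_n}^*xt_{\eta_n},\bC1)\to0$ for every $x\in A$. Hence $v$ is a scalar. Then $t_{U_g\xi}=t_\xi$ for all $\xi$, so $U_g=1$ and $g=1$.
\end{proof}

\subsection{The subgroups and a quotient of $\Aut(\Q,\OO)$}

\begin{theo}\label{T:groups}
Conditions \textup{(i)--(iii)} of Theorem \ref{T:intro1} are equivalent. They hold for $\UU(\ell^2)$ with the strong operator topology and for every second countable locally compact group.
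\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii): Let $G$ act trivially on $\bT$. Tensor the given representation with the identity of $L^2(\bT)$, let $m$ act by multiplication on that factor, and apply Theorem \ref{T:lift}.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): Let $z_0$ be a common fixed point. By Theorem \ref{T:rigid}, the automorphisms $\bar\beta_g$ induce a continuous action of $G$ on the fibre $\K(H)$ of $J$ at $z_0$. Write this action as $g\mapsto\Ad W_g$ with $W_g\in\UU(H)$. Then $\pi_{z_0}\circ\beta_g=\Ad W_g\circ\pi_{z_0}$. The restriction of $\Ad W_g$ to the Hilbert--Schmidt operators is a unitary representation of $G$. It is strongly continuous, because the operator norm and the Hilbert--Schmidt norm are equivalent on operators of rank at most two. If $g$ is in its kernel, then $W_g$ is a scalar. As $\pi_{z_0}$ is faithful, $\beta_g=\id$, and so $g=1$.

For the last assertion, use the identity representation and the left regular representation.
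\end{proof}

\begin{theo}\label{T:homeo}\leavevmode
\begin{enumerate}
\item Let a second countable locally compact group $G$ act continuously on $\bT$. Then there is a continuous homomorphism $\beta:G\to\Aut(\Q,\OO)$ with $h_{\beta_g}(z)=gz$ and with $\beta_g$ outer for $g\ne1$.
\item The map $\phi\mapsto h_\phi$ induces a homomorphism from the image of $\Aut(\Q,\OO)$ in $\Out(\Q)$ onto $\Homeo(\bT)$.
\item The surjection $\Aut(\Q,\OO)\to\Homeo(\bT)$ has no homomorphic section.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Apply Theorem \ref{T:lift} with $L_0=L^2(G\times\bT)$ and
\[
(U_g\xi)(k,z)=\xi(g^{-1}k,z),\qquad(m(f)\xi)(k,z)=f(kz)\xi(k,z).
\]

(ii) The map is trivial on inner automorphisms, and it is onto by (i) with $G=\bZ$.

(iii) By a theorem of Rosendal and Solecki \cite{RS07}, every homomorphism from $\Homeo(\bT)$ to a separable topological group is continuous. So a section would be continuous. Restrict it to the orientation-preserving homeomorphisms fixing $1$, which form a copy of $\Homeo_+[0,1]$. By Theorem \ref{T:groups}, this group would have a faithful strongly continuous unitary representation. But all its strongly continuous unitary representations are trivial, by a theorem of Megrelishvili \cite{Meg01}.
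\end{proof}

We obtain the following strengthening of \cite[Theorem 1.3(3)]{OY}.

\begin{cor}
Let $\Sigma\subseteq\Aut(\Q,\OO)$ consist of the flip-flop, the inner automorphisms, and all elements fixing $\D$ pointwise, among them the gauge automorphisms. Then $\Aut(\Q,\OO)$ is not generated by $\Sigma$ together with any countable set.
\end{cor}

\begin{proof}
If $\phi$ fixes $\D$ pointwise, then $\phi(s_2)=ds_2$ for some $d\in\UU(\D)$ \cite{Cun80}. So $\bar\phi(e_{00})=e_{00}$ and $\bar\phi(ze_{00})=ds_2e_{00}=d(0)ze_{00}$, and $h_\phi$ is a rotation. Similarly, $\bar\sigma(ze_{00})=s_1e_{-1,-1}=z\bar\sigma(e_{00})$, so $h_\sigma=\id$. Hence $\Sigma$ and a countable set generate a group whose image in $\Homeo(\bT)$ lies in a countable union of compact sets. The Polish group $\Homeo(\bT)$ is not locally compact, so by Baire's theorem it is not such a union.
\end{proof}

\section{Uniqueness of extensions of endomorphisms of $\OO$}\label{S:unique}

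In this section, we show that an endomorphism of $\OO$ can have many extensions to $\Q$, and then that this never happens for $\lambda_w$ when $w$ normalizes $\D$.

\subsection{Failure of uniqueness}

We start from a reformulation of \cite[Corollary 3.9]{OY}. For $\lambda\in\End(\OO)$, put $T_i=\lambda(s_i)$ and
\[
\mathcal E_\lambda=\{x\in\Q:T_2xT_2^*=x\}.
\]
This is a $C^*$-subalgebra of $\Q$.

\begin{prop}\label{P:criterion}
Let $\tilde\lambda\in\End(\Q)$ extend $\lambda$. Then the extensions of $\lambda$ are given by $u\mapsto W\tilde\lambda(u)$, where $W$ ranges over the unitaries in $1+\mathcal E_\lambda$. So the extension is unique if $\mathcal E_\lambda=0$, and otherwise there are continuum many.
\end{prop}

\begin{proof}
Extensions correspond to unitaries $U\in\Q$ with $UT_2=T_1$ and $UT_1=T_2U$. A unitary $(1+x)\tilde\lambda(u)$ satisfies these relations if and only if $xT_1=0$ and $xT_2=T_2x$, that is, if and only if $x=T_2xT_2^*$. If $\mathcal E_\lambda\ne0$, take $W=e^{itx}$ for a non-zero self-adjoint $x\in\mathcal E_\lambda$ and $t\in\mathbb R$.
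\end{proof}

\begin{theo}\label{T:nonunique}
There is $\lambda\in\End(\OO)$ with $\lambda(\OO)'\cap\Q=\bC1$ that has continuum many extensions to $\Q$. Such endomorphisms are dense in $\End(\OO)$.
\end{theo}

\begin{proof}
Put $j(x)=\pi(x)\otimes1$ for $x\in\Q$, and let
\[
C=j(\Q)+\K(H)\otimes\OO\ \subseteq\ \mathcal B(H)\otimes\OO .
\]
This is a split extension of $\Q$ by $\K(H)\otimes\OO$, so it is nuclear and satisfies the UCT. Let $\kappa:C\to\Q\subseteq M_P$ be the quotient map. Its range is weakly dense. It induces an isomorphism on $K$-theory, by Proposition \ref{P:K} and because $K_*(\OO)=0$. Choose any $\rho$ as in Theorem \ref{T:Kumjian}, and let $A\supseteq C$ and $\theta$ be given by Proposition \ref{P:model}.

By \eqref{E:modelcomm}, $j(\OO)$ commutes with $1\otimes P$. So $\tilde\lambda=\theta^{-1}\circ j\in\End(\Q)$ restricts to an endomorphism $\lambda$ of $\OO$. As $\pi(s_2)e_{00}\pi(s_2)^*=e_{00}$, the element $e_{00}\otimes1$ of $C$ gives a non-zero projection $\theta^{-1}(e_{00}\otimes1)\in\mathcal E_\lambda$. By Proposition \ref{P:criterion}, $\lambda$ has continuum many extensions.

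The isometries $w_n=j(s_2^ns_1)$ have mutually orthogonal ranges, so their adjoints tend strongly to $0$ in every representation. Hence $w_n^*t_\xi=t_{\rho(w_n)^*\xi}\to0$ for $\xi\in L$, and $w_n^*k\to0$ for $k\in\K(H)\otimes\OO$, both in norm. By \eqref{E:words},
\[
\operatorname{dist}\big(w_n^*xw_n,\ j(\Q)\big)\to0\qquad(x\in A).
\]
If $x$ commutes with $j(\OO)$, then $x=w_n^*xw_n$, so $x\in j(\Q)$. Since $\OO'\cap\Q=\bC1$ \cite{ACR18}, $x$ is a scalar. Thus $\lambda(\OO)'\cap\Q=\bC1$.

Both properties pass to $\Ad v\circ\lambda$ for $v\in\UU(\OO)$. These endomorphisms are dense by Theorem \ref{T:KP}(ii).
\end{proof}

\subsection{Unitaries normalizing the diagonal}

If $\lambda_w(\D)=\D$, then $wdw^*=\sum_i\lambda_w(s_i)(s_i^*ds_i)\lambda_w(s_i)^*\in\D$ for $d\in\D$, so $w$ normalizes the maximal abelian subalgebra $\D$. The next theorem therefore contains \cite[Corollary 4.2]{OY}. It also covers every $w$ in Thompson's group $V\subseteq\UU(\OO)$. Step 3 of the proof adapts a familiar feature of the dynamics of $V$; compare \cite{Bri04}.

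\begin{theo}\label{T:normalizer}
If $w\in\UU(\OO)$ satisfies $w\D w^*=\D$, then $\lambda_w$ has at most one extension to $\Q$.
\end{theo}

\begin{proof}
We work in the canonical representation, and call a map \emph{affine} if it has the form $x\mapsto2^kx+b$ with $k\in\bZ$ and $b\in\bZ[1/2]$. Such a map is a similarity for the $2$-adic metric.

By \cite{Pow98}, $w$ is the product of a unitary in $\D$ and a unitary that is a finite sum of words $s_\mu s_\nu^*$. Hence there are injective, locally affine maps $f_1,f_2:\z\to\z$, whose ranges partition $\z$, such that $T_i=ws_i$ satisfies $T_ie_m\in\bT e_{f_i(m)}$ for $m\in\bZ$. On the open set $\Omega=\bigsqcup_{k\ge0}f_1^kf_2(\z)$, define an injective, locally affine map $g$ by
\[
g\big(f_1^kf_2(y)\big)=f_2^kf_1(y).
\]
Suppose that $\lambda_w$ has an extension, and let $U$ be the image of $u$. Since $UT_1^kT_2=T_2^kT_1$, we have $Ue_m\in\bT e_{g(m)}$ for $m\in\Omega\cap\bZ$.

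\smallskip
\textsf{Step 1:} \emph{There is $\ell$ such that, for every ball $B$ of radius $2^{-\ell}$, the map $g$ agrees on $B\cap\Omega$ with a single affine map.}

Choose a linear combination $a$ of monomials with $\|a-U\|<1/2$. There is $\ell$ such that, for each ball $B$ of radius $2^{-\ell}$,
\[
ae_m=\sum_jc_je_{g_j(m)}\qquad(m\in B\cap\bZ)
\]
with finitely many scalars $c_j$ and distinct affine maps $g_j$. For all but finitely many $m\in B\cap\Omega\cap\bZ$, the integers $g_j(m)$ are distinct. For these $m$, comparison with $Ue_m$ shows that exactly one $j$ has $|c_j|>1/2$, and that $g(m)=g_j(m)$. This $j$ does not depend on $m$, and these $m$ are dense in $B\cap\Omega$.

\smallskip
\textsf{Step 2:} \emph{If $\mathcal E_{\lambda_w}\ne0$, then there is a ball $B$ such that $g^n(B)$ is defined for all $n\ge0$ and is a ball of radius $2^{-d_n}$, where $d_n>\ell$, $d_n\to\infty$, and $d_n=O(\log n)$.}

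Let $0\ne x\in\mathcal E_{\lambda_w}$. Since $x=T_2^nxT_2^{*n}$ for all $n$, the conditional expectation of $x^*x$ onto $\D$ is a non-zero continuous function supported in $K=\bigcap_nf_2^n(\z)$. So $K$ contains a ball $B_0$.

Define the itinerary map $\iota:\z\to\z$ by $\iota(f_2(y))=2\iota(y)$ and $\iota(f_1(y))=2\iota(y)+1$. Then $K=\iota^{-1}(0)$, $\Omega=\z\setminus\iota^{-1}(-1)$, and $\iota\circ g=\iota+1$. So the open sets $g^n(B_0)$, $n\ge0$, are defined and pairwise disjoint, and their Haar measures tend to $0$. Choose $n_0$ such that these measures are less than $2^{-\ell}$ for $n\ge n_0$, and take a ball $B\subseteq g^{n_0}(B_0)$. By Step 1 and induction, each $g^n(B)$ is a ball of radius $2^{-d_n}$ with $d_n>\ell$, and $d_n\to\infty$.

For $0\le n<2^k$, the definition of $g$ shows that $g^n\circ f_2^k$ is a composition of $k$ of the maps $f_1,f_2$, given by the binary digits of $n$. The maps $f_i$ have finitely many local similarity ratios, and $K\subseteq f_2^k(\z)$. So the logarithm of the local ratio of $g^n$ is $O(\log n)$, uniformly on $K$. This gives $d_n=O(\log n)$.

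\smallskip
\textsf{Step 3:} \emph{No such ball exists.}

Fix $y\in B$ and put $y_n=g^n(y)$. The affine map that Step 1 attaches to the ball of radius $2^{-\ell}$ around $y_n$ has ratio $2^{-(d_{n+1}-d_n)}$. As $d_n\to\infty$, there are infinitely many $n$ such that $d_{n+k}\ge d_n$ for all $k\ge0$. Choose two of them, $n<n'$, with $|y_n-y_{n'}|_2\le2^{-\ell}$. By induction on $k$,
\[
|y_{n+k}-y_{n'+k}|_2=2^{-(d_{n+k}-d_n)}|y_n-y_{n'}|_2\le2^{-\ell}\qquad(k\ge0).
\]
So the increments $d_{k+1}-d_k$ are periodic for $k\ge n$. Since $d_k\to\infty$, the sequence $(d_k)$ grows linearly, which contradicts $d_k=O(\log k)$.

Therefore $\mathcal E_{\lambda_w}=0$, and Proposition \ref{P:criterion} completes the proof.
\end{proof}

\section{Weyl groups for endomorphisms of compact connected groups}\label{S:Weyl}

In this section, $X$ is a non-trivial compact connected metrizable abelian group, written additively. We fix a surjective continuous endomorphism $\gamma$ of $X$ with finite kernel, and assume that it is \emph{exact}, meaning that $\Lambda=\bigcup_n\ker\gamma^n$ is dense. The $C^*$-algebras of such systems were studied by Cuntz and Vershik \cite{CV13}. Let
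\[
\Gamma=\Gamma(X,\gamma)=\{(x,m-n,y):\gamma^mx=\gamma^ny\}
\]
be the Deaconu--Renault groupoid. For $X=\bT$ and $\gamma(z)=z^2$, the pair $(C^*_r(\Gamma),C(X))$ is $(\Q,C^*(u))$ \cite[Proposition 6.1]{OY}.

The Weyl group $\mathcal W(A,B)$ is the quotient of $\Aut(A,B)$ by the subgroup fixing $B$ pointwise. We write $\Fix\gamma$ for the group of fixed points of $\gamma$, and $\Aut(X,\gamma)$ for the group of continuous automorphisms of $X$ commuting with $\gamma$.

\begin{theo}\label{T:Weyl}
The topological full group $[[\Gamma]]$ is the group of translations by elements of $\Lambda$, and
\[
\mathcal W(C^*_r(\Gamma),C(X))\cong(\Lambda\oplus\Fix\gamma)\rtimes\Aut(X,\gamma).
\]
\end{theo}

\begin{proof}
The map $\gamma$ is $d$-to-one with $d=|\ker\gamma|\ge2$. So for $m\ne n$, the closed subgroup $\ker(\gamma^m-\gamma^n)$ is proper, and hence nowhere dense by connectedness. Thus $\Gamma$ is effective. It follows that the Weyl group is isomorphic to $\Aut(\Gamma)$, and that an automorphism of $\Gamma$ is determined by its restriction to $X$; see \cite[Proposition 5.7]{Matui12} and \cite[Proposition 2.1.3]{Komura25}.

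We use the following observation twice. If $x\mapsto(a(x),k(x),b(x))$ is a continuous map $X\to\Gamma$, then $k$ is constant by connectedness, and by compactness there are $m,n$ with $\gamma^m\circ a=\gamma^n\circ b$ on all of $X$.

Let $a\in[[\Gamma]]$, viewed as a homeomorphism of $X$. Then $\gamma^m\circ a=\gamma^n$ for some $m,n$, and counting preimages gives $m=n$. So $a(x)-x$ takes values in the finite group $\ker\gamma^n$, and is constant. Conversely, every translation by an element of $\Lambda$ lies in $[[\Gamma]]$.

Now let $h$ be the restriction to $X$ of an automorphism of $\Gamma$. It normalizes $[[\Gamma]]$, and hence also its closure in $\Homeo(X)$, which is the group of all translations. Therefore $h(x)=b(x)+\xi$ for a continuous automorphism $b$ of $X$ and some $\xi\in X$. Applying the groupoid automorphism to $x\mapsto(x,1,\gamma x)$ gives $\gamma^m\circ h=\gamma^n\circ h\circ\gamma$ for some $m,n$. Counting preimages, $m=n+1$. Evaluating at $0$ and subtracting, we get
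\[
\gamma^n(\gamma\xi-\xi)=0,\qquad\gamma^n(\gamma b-b\gamma)=0 .
\]
By the second identity, $\gamma b-b\gamma$ has finite range, so it vanishes. By the first, $\eta=\gamma^n\xi$ is fixed by $\gamma$, and $\xi-\eta\in\ker\gamma^n$. Thus $\xi\in\Lambda+\Fix\gamma$, and this sum is clearly direct.

Conversely, let $h=b+\xi$ with $b\in\Aut(X,\gamma)$ and $\xi\in\Lambda\oplus\Fix\gamma$. The sequence $(\gamma^n\xi)$ is eventually constant. So $(x,k,y)\mapsto(hx,k,hy)$ is a continuous homomorphism $\Gamma\to\Gamma$. It is an automorphism, because $h^{-1}$ has the same form. These maps $h$ form the stated semidirect product.
\end{proof}

For example, $\gamma(z)=z^n$ on $\bT$, with $n\ge2$, gives the Weyl group
\[
\big(\bZ[1/n]/\bZ\ \oplus\ \bZ/(n-1)\bZ\big)\rtimes\bZ/2\bZ .
\]

We close with what remains open.

\begin{rmk}
Theorem \ref{T:groups} characterizes the topological groups that act faithfully on $\OO\subseteq\Q$ with a fixed point on the circle. For actions without a fixed point, Theorem \ref{T:lift} gives a sufficient condition only. Also, Theorem \ref{T:homeo}(iii) does not decide whether the surjection onto $\Homeo(\bT)$ splits after passing to $\Out(\Q)$.
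\end{rmk}

\begin{thebibliography}{99}

\bibitem{ACR18b} V. Aiello, R. Conti, S. Rossi, Diagonal automorphisms of the 2-adic ring $C^*$-algebra, Q. J. Math. 69 (2018), 815--833.

\bibitem{ACR18} V. Aiello, R. Conti, S. Rossi, A look at the inner structure of the 2-adic ring $C^*$-algebra and its automorphism groups, Publ. Res. Inst. Math. Sci. 54 (2018), 45--87.

\bibitem{ACR21} V. Aiello, R. Conti, S. Rossi, A hitchhiker's guide to endomorphisms and automorphisms of Cuntz algebras, Rend. Mat. Appl. (7) 42 (2021), 61--162.

\bibitem{BC} J. Bassi, R. Conti, On the inclusion $\mathcal O_2\subset\mathcal Q_2$, Kyoto J. Math., to appear.

\bibitem{Bla98} B. Blackadar, $K$-theory for operator algebras, second ed., Cambridge University Press, 1998.

\bibitem{Bri04} M. G. Brin, Higher dimensional Thompson groups, Geom. Dedicata 108 (2004), 163--192.

\bibitem{Cuntz77} J. Cuntz, Simple $C^*$-algebras generated by isometries, Comm. Math. Phys. 57 (1977), 173--185.

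\bibitem{Cun80} J. Cuntz, Automorphisms of certain simple $C^*$-algebras, in: Quantum fields--algebras, processes, Springer, Vienna, 1980, 187--196.

\bibitem{Cun81} J. Cuntz, $K$-theory for certain $C^*$-algebras, Ann. of Math. (2) 113 (1981), 181--197.

\bibitem{CV13} J. Cuntz, A. Vershik, $C^*$-algebras associated with endomorphisms and polymorphisms of compact abelian groups, Comm. Math. Phys. 321 (2013), 157--179.

\bibitem{Gabe} J. Gabe, Classification of $\mathcal O_\infty$-stable $C^*$-algebras, Mem. Amer. Math. Soc. 293 (2024); arXiv:1910.06504.

\bibitem{KOS03} A. Kishimoto, N. Ozawa, S. Sakai, Homogeneity of the pure state space of a separable $C^*$-algebra, Canad. Math. Bull. 46 (2003), 365--372.

\bibitem{Komura25} F. Komura, Weyl groups of groupoid $C^*$-algebras, J. Funct. Anal. 289 (2025), Paper No. 111166.

\bibitem{Kum04} A. Kumjian, On certain Cuntz--Pimsner algebras, Pacific J. Math. 217 (2004), 275--289.

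\bibitem{LL12} N. S. Larsen, X. Li, The 2-adic ring $C^*$-algebra of the integers and its representations, J. Funct. Anal. 262 (2012), 1392--1426.

\bibitem{Matui12} H. Matui, Homology and topological full groups of \'etale groupoids on totally disconnected spaces, Proc. Lond. Math. Soc. (3) 104 (2012), 27--56.

\bibitem{Meg01} M. G. Megrelishvili, Every semitopological semigroup compactification of the group $H_+[0,1]$ is trivial, Semigroup Forum 63 (2001), 357--370.

\bibitem{Mey21} R. Meyer, On the classification of group actions on $C^*$-algebras up to equivariant $KK$-equivalence, Ann. K-Theory 6 (2021), 157--238.

\bibitem{OY26} D. Oyetunbi, D. Yang, Maximality and symmetry related to the 2-adic ring $C^*$-algebra, J. Funct. Anal. 290 (2026), Paper No. 111349.

\bibitem{OY} D. Oyetunbi, D. Yang, Endomorphisms of the 2-adic ring $C^*$-algebra and its Weyl group, arXiv:2607.26172.

\bibitem{OS21} N. Ozawa, Y. Suzuki, On characterizations of amenable $C^*$-dynamical systems and new examples, Selecta Math. (N.S.) 27 (2021), Paper No. 92.

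\bibitem{Pim97} M. V. Pimsner, A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$, in: Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{Pow98} S. C. Power, Homology for operator algebras III. Partial isometry homotopy and triangular algebras, New York J. Math. 4 (1998), 35--56.

\bibitem{Put21} I. F. Putnam, An excision theorem for the $K$-theory of $C^*$-algebras, with applications to groupoid $C^*$-algebras, M\"unster J. Math. 14 (2021); arXiv:2008.09705.

\bibitem{Ror02} M. R{\o}rdam, Classification of nuclear, simple $C^*$-algebras, Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem{RS07} C. Rosendal, S. Solecki, Automatic continuity of homomorphisms and fixed points on metric compacta, Israel J. Math. 162 (2007), 349--371.

\bibitem{Shu25} T. Shulman, Homotopy lifting, asymptotic homomorphisms, and traces, arXiv:2508.00125.

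\bibitem{Voi76} D. Voiculescu, A non-commutative Weyl--von Neumann theorem, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\bibitem{Voi91} D. Voiculescu, A note on quasi-diagonal $C^*$-algebras and homotopy, Duke Math. J. 62 (1991), 267--271.

\end{thebibliography}

\end{document}
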